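\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\bchi}{\boldsymbol{\chi}}

\title{\bf Perfect Acoustic Cloaking by a Smooth Isotropic Medium of Bounded Contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Regularized transformation cloaks for the Helmholtz equation approach invisibility only as their material parameters degenerate. We show that at a fixed wave number $k$ no degeneration is needed. In $\R^N$, $N\geq2$, any object placed behind a sound-hard spherical lining of suitable radius $a$ can be made exactly invisible, for all incident and observation directions, by a smooth, isotropic, lossless medium of constant density. The contrast is bounded by a constant depending only on $N$. The medium is not compactly supported: outside radius $2a$ it differs from the background by a Schwartz function of size at most $e^{-ka}$. We also construct a cloak confined to $a<|x|<2a$, made of two fixed homogeneous materials, which is within $e^{-ka}$ of perfect cloaking. This accuracy persists, uniformly in the cloaked contents, when the lining is replaced by a fixed lossy layer. The exponential rate is optimal for radial sound-hard cloaks of constant density and bounded contrast.
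\end{abstract}

\section{Introduction}

To cloak an object is to surround it by a medium so that the two together scatter no waves. Transformation optics \cite{GLU,Leo,PSS,GKLU0} provides such media, but their parameters are singular. The usual remedy is to blow up a ball of small radius $\rho$ rather than a point \cite{KSVW}. For the Helmholtz equation this gives accuracy $1/|\ln\rho|$ in two dimensions and $\rho$ in three \cite{KOVW,Liu}. Li, Liu and Sun \cite{LLS} improved the accuracy to $\rho^N$ by lining the cloaked region with a sound-hard (SH) layer or with a finite lossy realization of it (FSH); the general FSH case is treated in \cite{LS}. Coatings whose first scattering coefficients vanish give higher powers of $\rho$ \cite{AKLL}, and anisotropy can be removed by homogenization \cite{GKLU,GL}.

In all these schemes the contrast of the materials tends to infinity as the error tends to zero. Moreover, the ball that is blown up must be small compared with the wavelength. So even for a fixed accuracy, the contrast grows with the size of the object measured in wavelengths. The question behind this line of work is whether that price has to be paid.

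We show that at a single frequency it does not. We keep the density constant and vary only the scalar coefficient $q$ in $\Delta u+k^2qu=0$, between positive bounds that depend only on the dimension. There are three results.
\begin{itemize}
\item A sound-hard ball of arbitrarily large radius $a$ has a \emph{perfect} cloak with $q$ smooth and $q-1$ rapidly decreasing (Theorem~\ref{thm:perfect}).
\item Finitely many layers of two fixed materials in $a<|x|<2a$ cloak it with error $e^{-ka}$. The lining can be replaced by one fixed lossy material (Theorem~\ref{thm:near}).
\item For compactly supported radial cloaks of this kind, the exponential rate cannot be improved (Theorem~\ref{thm:lower}).
\end{itemize}

As in \cite{Liu,LLS}, visibility is measured by the scattering amplitude. In the absence of an obstacle, the amplitude at one frequency determines $q$ if $q-1$ has compact support \cite{Nach,Buk}, or decays exponentially in three dimensions \cite{Nov}. Such theorems are often taken to exclude perfect cloaks of regular isotropic material. However, Newton \cite{New} and Sabatier \cite{Sab} found slowly decaying radial potentials that are transparent at one energy, and Grinevich and Novikov \cite{GN} found transparent Schwartz potentials in the plane. These are the closest precedents of Theorem~\ref{thm:perfect}. They contain no obstacle and hide nothing. Nonuniqueness has also recently been obtained for rough bounded scalar conductivities in dimensions $N\geq3$ \cite{OAI,CJLT}. Our mechanism is different: it works for smooth coefficients, and also in the plane.

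We use no transformation acoustics. As in \cite{AE,AKLL}, we cancel the scattering of finitely many partial waves. The new point is that a number of partial waves proportional to $ka$ can be controlled at a contrast independent of $ka$. For this we insert two bound states per partial wave into a spectral gap of a periodic medium, by the double commutation method \cite{GT}. The resulting potentials are the solitons on a cnoidal wave of \cite{KM}, and the trace formula of \cite{GS} bounds them independently of the number of states. The infinitely many remaining phase shifts are then removed by a faint tail, using the variable phase equation \cite{Cal} and a fixed point argument. The use of a lossy layer to suppress interior resonances is due to \cite{KOVW}.

Section 2 describes the devices and states the main theorems. Section 3 constructs the near-cloak, and Section 4 completes it to a perfect cloak. Section 5 proves the lower bound and compares the schemes.

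\section{Acoustic scattering and cloaking constructions}

We write $\{\sigma,q\}$ for the medium governed by $\nabla\cdot(\sigma\nabla u)+k^2qu=0$. It is called \emph{regular} if $\sigma$ is real, symmetric, bounded and uniformly positive, and $q\in L^\infty$ with $\Im q\geq0$. The scattering amplitude is defined by
\[
u(x)=e^{ikx\cdot d}+\frac{e^{ik|x|}}{|x|^{(N-1)/2}}\bigl(\cA(\hat x,d)+o(1)\bigr),\qquad |x|\to\infty ,
\]
where $\hat x=x/|x|$ and $d\in\mathbb S^{N-1}$. The \emph{visibility} is the dimensionless quantity
\[
\cV=k^{(N-1)/2}\sup_d\|\cA(\cdot,d)\|_{L^2(\mathbb S^{N-1})}.
\]

Let $q=q(r)$, $r=|x|$, be real. The \emph{SH device} consists of the medium $\{I,q\}$ in $r>a$ and a sound-hard lining, that is, the condition $\partial_ru=0$ at $r=a$. Any object may be placed behind the lining. The \emph{lossy device} has no impenetrable part:
\[
\{\sigma,q\}=\begin{cases}
\{I,q(r)\}, & r>a,\\
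\{I,1+i\}, & a/2<r<a,\\
\text{an arbitrary regular medium}, & r<a/2 .
\end{cases}
\]

There are constants $K$ and $a_0$, depending only on $N\geq2$, for which the following two theorems hold.

\begin{thm}\label{thm:perfect}
Let $k>0$ and $ka\geq a_0$. There is a radial function $q$ such that $q-1$ is in the Schwartz class,
\[
\tfrac12\leq q\leq K,\qquad |q-1|\leq e^{-ka}\quad\text{for }r\geq2a,
\]
and the SH device satisfies $\cA(\hat x,d)=0$ for all $\hat x,d\in\mathbb S^{N-1}$.
\end{thm}

\begin{thm}\label{thm:near}
Let $k>0$ and $ka\geq a_0$. There is a radial step function $q$, with values in $\{1,K\}$ and equal to $1$ for $r>2a$, such that
\[
\cV\leq e^{-ka}
\]
both for the SH device and for the lossy device with any regular contents.
\end{thm}

The condition $ka\geq a_0$ does not restrict the object, since the lining can always be enlarged.

By scaling we take $k=1$ from now on. Positive constants $C,c$ depend only on $N$ and on their subscripts, unless stated otherwise. For $l=0,1,\dots$ put
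\[
\mu=\tfrac{N-2}{2},\qquad \nu_l=l+\mu,\qquad \ell=l+1 .
\]
Let $Z_l(\hat x\cdot d)$ be the reproducing kernel of the spherical harmonics of degree $l$. Then $|Z_l|\leq Z_l(1)\asymp\ell^{N-2}$ on $[-1,1]$, and
\begin{equation}\label{eq:plane}
e^{ix\cdot d}=(2\pi)^{N/2}\sum_l i^l r^{-\mu}J_{\nu_l}(r)Z_l(\hat x\cdot d).
\end{equation}
A dot denotes $r\partial_r$. The total field of the SH device has the same expansion with $J_{\nu_l}$ replaced by a solution $w_l$ of
\begin{equation}\label{eq:radial}
\ddot w+(r^2q-\nu^2)w=0,\qquad \dot w(a)=\mu w(a),
\end{equation}
where $\nu=\nu_l$. At infinity $w_l$ is asymptotic to a multiple of $\cos\delta_l\,J_{\nu_l}-\sin\delta_l\,Y_{\nu_l}$. This defines the phase shift $\delta_l$ modulo $\pi$, and
\begin{equation}\label{eq:vis}
\cV^2=c_N\sum_lZ_l(1)\sin^2\delta_l,\qquad c_N=\tfrac2\pi(2\pi)^N .
\end{equation}
We put $t_l=\tan\delta_l$. Bold letters denote Cauchy data, $\bw=(w,\dot w)$, and $\wedge$ is the determinant of two vectors. Thus $\bJ\wedge\bY=2/\pi$. If $|r^2q-\nu^2|\leq B^2$ between two radii $r,r'$, with $B\geq1$, Gronwall's inequality gives
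\begin{equation}\label{eq:gron}
|\bw(r')|\leq B\max(r/r',r'/r)^{B}\,|\bw(r)|.
\end{equation}

We need bounds on Bessel functions that are uniform in the order. Define
\[
\omega_l(r)=\frac{J_{\nu_l}(s)}{|Y_{\nu_l}(s)|},\qquad s=\min(r,\nu_l),
\]
if $\nu_l\geq1$, and $\omega_l=1$ otherwise.

\begin{lem}\label{lem:bessel}
Write $\nu,J,Y,\omega$ for $\nu_l,J_{\nu_l},Y_{\nu_l},\omega_l$, and let $r\geq1$.
\begin{enumerate}
\item[(a)] If $r<\nu$, then $0<\dot J\leq\nu J$ and $Y<0<\dot Y$.
\item[(b)] $\omega$ is nondecreasing and $\omega\leq C$. If $r\leq r'\leq\nu/2$, then $\omega(r)\leq(r/r')^{3\nu/4}\omega(r')$ and $\omega(r')\leq Ce^{-c\nu}$. In particular, $\omega(r)\leq C_n(r/\ell)^n$ for all $r\geq 1$ and $n\geq0$.
\item[(c)] $rJ^2/\omega+r|JY|+r\omega Y^2\leq C\min(r,\ell)^{1/3}$.
\item[(d)] $|\bJ|^2/\omega+\omega|\bY|^2\leq(r+\ell)^C$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the following classical facts \cite{Wat}. The functions $J,J',-Y,Y'$ are positive on $(0,\nu]$. For $\nu\geq1$ one has $J(\nu)\asymp|Y(\nu)|\asymp\nu^{-1/3}$. The function $r(J^2+Y^2)$ decreases if $\nu>1/2$, and is at most $2/\pi$ if $\nu\leq1/2$.

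By the product formula for $J$, the function $g=\dot J/J$ decreases from the value $\nu$ on $(0,\nu)$. Since $\dot g=\nu^2-r^2-g^2$, it follows that $\sqrt{\nu^2-r^2}\leq g\leq\nu$ there. Also $\dot\omega/\omega\geq g$. This gives (a) and (b).

For $r\geq\nu$, (c) follows from the quoted facts. For $r<\nu$, the Wronskian gives
\[
J(r)|Y(r)|\leq J(\nu)|Y(\nu)|+\frac2\pi\int_r^\nu\frac{J(r)^2}{J(s)^2}\frac{ds}s\leq C\nu^{-2/3},
\]
because $g(s)\geq c\nu^{2/3}$ when $\ln(\nu/s)\geq\nu^{-2/3}$. This proves (c).

By Bessel's equation, $|\dot Y(r)|$ is at most $C(r+\nu)$ times the maximum of $|Y|$ on $[r,re^{1/(r+\nu)}]$, and likewise for $J$. Now (d) follows from (c) and the monotonicity of $\omega$, using (a) for $\dot J$ when $r<\nu$.
\end{proof}

\section{Near-cloak construction with bounded contrast}

The aim of this section is the following result, from which Theorem~\ref{thm:near} will follow.

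\begin{prop}\label{prop:core}
There is $H=H(N)$ with the following property. Let $M\geq8$, let $a$ be sufficiently large depending on $N$ and $M$, and put $L=\lceil Ma\rceil$ and $K=8H^2M^2$. There is a radial $q$, with $1\leq q\leq K$ and $q=1$ for $r>2a$, such that
\begin{align}
|t_l|&<e^{-L/6}\,\omega_l(4a)&&\text{for all }l,\label{eq:core1}\\
|\bw_l(a)|&<e^{-5L}\,|\bw_l(2a)|&&\text{for }l\leq L.\label{eq:core2}
\end{align}
One can take $q$ smooth and equal to $1$ near $r=a$ and $r=2a$. One can also take it to be a step function with values in $\{1,K\}$.
\end{prop}

The constant $H\geq12$ is fixed below. The constants $C,c$ do not depend on $H$ or $M$, and $L$ is always large compared with $H$. Put
\[
\Omega=HL,\qquad x=\Omega\ln(2a/r)-1,\qquad X=\Omega\ln2-2 .
\]
The shell $a\leq r\leq2a$ becomes $-1\leq x\leq X+1$, with $x$ increasing inwards. If
\begin{equation}\label{eq:qW}
r^2q=\Omega^2\bigl(\tfrac98-W(x)\bigr),
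\end{equation}
then the equation in \eqref{eq:radial} becomes
\begin{equation}\label{eq:schr}
-w''+Ww=E_lw,\qquad E_l=\tfrac98-\nu_l^2/\Omega^2 .
\end{equation}
For functions of $x$, bold letters denote $(w,w')$. Passing between the two kinds of Cauchy data changes lengths and angles by factors of at most $L^C$.

\subsection{Bound states in a spectral gap}

Let $W_0=\frac12\operatorname{sn}^2x$, where $\operatorname{sn}$ has modulus $1/2$. The Lam\'e operator $-d^2/dx^2+W_0$ is periodic, and its spectrum is $[\frac14,1]\cup[\frac54,\infty)$; see \cite{MW}. The interval $[\frac{17}{16},\frac{19}{16}]$ lies in the gap. For $E$ in this interval there are real Floquet solutions $\phi(x,E)$ and $\chi(x,E)$, smooth in $E$, such that
\[
\bphi\wedge\bchi=1,\qquad|\bphi|\asymp e^{\kappa x},\qquad|\bchi|\asymp e^{-\kappa x},\qquad\kappa=\kappa(E)\geq\kappa_0>0 .
\]

Let $\eta=e^{-L}$. For the $2L+2$ indices $j=(l,\pm)$, $0\leq l\leq L$, put
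\[
e_{l,\pm}=E_l\pm\eta,\quad\phi_j=\phi(\cdot,e_j),\quad\kappa_j=\kappa(e_j),\quad v_j(x)=e^{-\kappa_jx}\bphi_j(x).
\]
All $e_j$ lie in the above interval, and $|v_j|\asymp1$. Let $\Phi$ be the column vector $(\phi_j)$. Given weights $c_j>0$, define
\begin{gather*}
B(x)=\operatorname{diag}(c_j^{-1})+\int_{-\infty}^x\Phi\Phi^T,\qquad y=B^{-1}\Phi,\\
\beta=y\cdot\Phi,\qquad W=W_0-2\beta'.
\end{gather*}
We also use the rescaled inverse $G_{ij}=e^{(\kappa_i+\kappa_j)x}(B^{-1})_{ij}$, that is,
\begin{equation}\label{eq:G}
G=\bigl(\operatorname{diag}(c_j^{-1}e^{-2\kappa_jx})+\Gamma\bigr)^{-1},\qquad
\Gamma_{ij}=e^{-(\kappa_i+\kappa_j)x}\int_{-\infty}^x\phi_i\phi_j .
\end{equation}
For $E\notin\{e_j\}$ define a $2\times2$ matrix $D(x,E)$ by
\begin{equation}\label{eq:D}
D\bff=\begin{pmatrix}1&0\\-\beta&1\end{pmatrix}\Bigl(\bff-\sum_{i,j}G_{ij}\frac{v_j\wedge\bff}{e_j-E}\,v_i\Bigr).
\end{equation}
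Note that $\beta=\sum G_{ij}v_i^1v_j^1$, where $v_j^1$ is the first component of $v_j$.

\begin{lem}\label{lem:darboux}
For all positive weights and all $x\in\R$:
\begin{enumerate}
\item[(a)] $\|G(x)\|\leq H^{CL}$;
\item[(b)] $\det D=1$, and $D$ maps the Cauchy data of a solution of $-f''+W_0f=Ef$ to those of a solution of $-\tilde f''+W\tilde f=E\tilde f$;
\item[(c)] $0\leq W\leq\frac12$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) It suffices to prove $\Gamma\geq H^{-CL}$. Fix $x$ and a real vector $\alpha$ with $\sum|\alpha_j|=1$. On $(-\infty,x)$ put $g=\sum\alpha_je^{-\kappa_jx}\phi_j$, so that $\alpha^T\Gamma\alpha=\|g\|_2^2$. Since $|g(s)|\leq Ce^{-\kappa_0(x-s)}$, H\"older's inequality gives $\|g\|_1\leq C\|g\|_2^{1/2}$.

If $f$ solves the background equation at energy $E$, then
\begin{equation}\label{eq:wr}
(\bphi_j\wedge\bff)'=(e_j-E)\phi_jf .
\end{equation}
The interval $[\frac12,\frac34]$ is interior to the first band, so for $E$ in it we have $\sup|f|\leq C|\bff(x)|$. Integrating $g$ against all such $f$ yields
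\[
\Bigl|\sum_j\frac{\alpha_jv_j(x)}{e_j-E}\Bigr|\leq C\|g\|_1,\qquad E\in[\tfrac12,\tfrac34].
\]
Multiply the sum by $\prod_j(e_j-E)$. The result is a vector polynomial of degree at most $2L+1$ that obeys the same bound. By Chebyshev's bound on the growth of polynomials, it is at most $C^L\|g\|_1$ at each $e_j$. Hence
\[
|\alpha_j|\prod_{i\neq j}|e_i-e_j|\leq C^L\|g\|_1 .
\]
Now $|\nu_l^2-\nu_{l'}^2|\geq(l-l')^2$ and $l!(L-l)!\geq(L/2e)^L$. So for $j=(l,\pm)$,
\[
\prod_{i\neq j}|e_i-e_j|\geq2\eta\prod_{l'\neq l}\Bigl(\frac{(l-l')^2}{2\Omega^2}\Bigr)^2\geq H^{-CL}.
\]
Summing over $j$ gives $\|g\|_1\geq H^{-CL}$, which proves (a).

(b) This is the double commutation formula; we recall the calculation. Let $\mathsf E=\operatorname{diag}(e_j)$. By \eqref{eq:wr}, $\mathsf EB-B\mathsf E=\Phi\Phi'^T-\Phi'\Phi^T$. Differentiating $By=\Phi$ twice therefore gives $y''=(W-\mathsf E)y$. Put
\[
F_j=\frac{\bphi_j\wedge\bff}{e_j-E},\qquad\tilde f=f-y\cdot F .
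\]
Using $F'=\Phi f$, one finds $\tilde f'=f'-\Phi'\cdot B^{-1}F-\beta\tilde f$ and $\tilde f''=(W-E)\tilde f$. The first identity shows that the Cauchy data of $\tilde f$ are $D\bff$. Finally, $\det D$ is a quotient of Wronskians and so is constant, while $D\to I$ as $x\to-\infty$.

(c) By (a), $D(\cdot,E)$ is bounded on $\R$. So is $W$, because $\beta'=2y\cdot\Phi'-\beta^2$. We use the trace formula of Gesztesy and Simon \cite{GS}. It states that if $W$ is real, continuous and bounded, and $E_*$ is a lower bound for the spectrum of $-d^2/dx^2+W$, then
\[
W(x)=E_*+\lim_{\epsilon\downarrow0}\int_{E_*}^\infty e^{-\epsilon E}\bigl(1-2\xi(x,E)\bigr)\,dE .
\]
Here $\pi\xi(x,E)\in[0,\pi]$ is the argument of the diagonal Green function at $E+i0$.

Let $E$ be nonreal, or real with $E<\frac14$. The transforms of the two Floquet solutions are independent, and they have the same exponential rates at both ends as before. They are therefore the Weyl solutions for $W$, and we may take $E_*=\frac14$.

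For almost every $E$ in the bands, the boundary values of the two Floquet solutions are independent and can be normalized to be complex conjugates. Since $D$ is real, the same holds for their transforms. The diagonal Green function is their product divided by their Wronskian, so it is purely imaginary and nonzero. Thus $\xi=\frac12$ almost everywhere on the bands. Only the gap $(1,\frac54)$ contributes to the integral, and $|W-\frac14|\leq\frac14$.
\end{proof}

\subsection{Matching the partial waves}

We use the above $W$ on $[0,X]$. On $[-1,0]$ and $[X,X+1]$ we replace it by constants $-\tau$ and $-\tau'$, chosen by the following lemma.

\begin{lem}\label{lem:spacer}
Consider $m$ equations $-w''-\tau w=Ew$ on a unit interval, each with its own $E\in[-64,2]$. For each, prescribe a line of Cauchy data at one end and a forbidden line at the other. Every subinterval of $[0,1]$ of length $\epsilon$ contains a $\tau$ for which each transported line makes an angle of at least $c\epsilon/m$ with its forbidden line.
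\end{lem}

\begin{proof}
The derivative of the final angle with respect to $\tau$ has constant sign and modulus $\int w^2/|\bw(\mathrm{end})|^2\in[c,C]$. So for each equation, the set of $\tau$ giving an angle less than $\gamma$ has measure at most $C\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
For $s\in[-L^2,L^2]^{L+1}$ take the weights
\[
c_{l,\pm}=\eta\,(L^2\pm s_l/2),
\]
and write $D_s$ for the matrix \eqref{eq:D}. Since $X\geq HL/2$, we can fix $H$ so large that the finitely many expressions of the form $H^{CL}e^{-\kappa_0X}$ arising below are all at most $e^{-6L}$. In Steps 1--3 we have $l\leq L$, and $\phi,\chi,\kappa,D_s$ are taken at $E=E_l$.

\emph{Step 1: the outer end.} At $x=0$, \eqref{eq:G} gives $G=\operatorname{diag}(c_j)+O(\eta^2L^C)$, and $\beta=O(\eta L^C)$. In \eqref{eq:D}, the denominators with $j=(l,\pm)$ equal $\pm\eta$. All the others have modulus at least $\Omega^{-2}/2$. Hence
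\begin{equation}\label{eq:shear}
D_s(0)\bff=\bff-s_l\,(\bphi(0)\wedge\bff)\,\bphi(0)+O(\eta L^C)|\bff| .
\end{equation}
Transport the line of Cauchy data of $J_{\nu_l}$ from $x=-1$ to $x=0$. By Lemma~\ref{lem:spacer} there is $\tau\in[0,\frac12]$ such that, for all $l\leq L$, the resulting line makes an angle of at least $c/L$ with $\bphi(0)$. It is therefore spanned by
\begin{equation}\label{eq:target}
\bchi(0)-s_l^*\bphi(0),\qquad|s_l^*|\leq CL .
\end{equation}

\emph{Step 2: the inner end.} By Lemma~\ref{lem:darboux}(a),(b) and the resolvent identity applied to \eqref{eq:G},
\begin{equation}\label{eq:DX}
\|D_s(X)^{\pm1}\|\leq H^{CL},\qquad\|D_s(X)-D_0(X)\|\leq H^{CL}e^{-2\kappa_0X}.
\end{equation}
Transport the boundary condition in \eqref{eq:radial} from $X+1$ to $X$, and let the unit vector $b_l$ span the resulting line. Choose $\tau'\in[0,\frac12]$ so that each $b_l$ makes an angle of at least $c/L$ with $D_0(X)\bphi(X)$. By \eqref{eq:DX} and the choice of $H$,
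\[
|b_l\wedge D_s(X)\bphi(X)|\geq H^{-CL}e^{\kappa X}\qquad\text{for all }s.
\]
Up to a factor, the solution of \eqref{eq:radial} on $[0,X]$ is therefore $\bw=D_s(\bchi+\gamma_l\bphi)$, where
\[
\gamma_l(s)=-\frac{b_l\wedge D_s(X)\bchi(X)}{b_l\wedge D_s(X)\bphi(X)},\qquad|\gamma_l(s)|\leq H^{CL}e^{-2\kappa X}\leq\eta .
\]

\emph{Step 3: choice of the weights.} By \eqref{eq:shear},
\[
\bw(0)=\bchi(0)-s_l\bphi(0)+O(\eta L^C).
\]
So $\bw(0)$ is parallel to $\bchi(0)-(s_l+o_l(s))\bphi(0)$, where $o_l$ is continuous and $|o_l|\leq1$. The map $s\mapsto s^*-o(s)$ sends the cube into itself, and by Brouwer's theorem it has a fixed point. For this $s$, \eqref{eq:target} shows that $t_l=0$ for all $l\leq L$.

Moreover, $|\bw(0)|\geq c$ and $|\bw(X)|\leq H^{CL}e^{-\kappa X}\leq e^{-6L}$. This gives \eqref{eq:core2}, and continues to do so if $\tau$ is changed within $[0,1]$.

\emph{Step 4: the higher partial waves.} These could resonate in the shell, so we detune it slightly. Let $\epsilon=e^{-L/5}$. Apply Lemma~\ref{lem:spacer} from $x=0$ to $x=-1$, replacing $\tau$ by a point of $[\tau,\tau+\epsilon]$. At $r=2a$ we obtain
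\begin{align*}
\sin\angle(\bw_l,\bY)&\geq\epsilon L^{-C}&&\text{if }l>L\text{ and }\nu_l<8\Omega,\\
\sin\angle(\bw_l,\bJ)&\leq\epsilon L^{C}&&\text{if }l\leq L,
\end{align*}
where $w_l$ is normalized to be real. Since $t_l=(\bw_l\wedge\bJ)/(\bw_l\wedge\bY)$ and $\bJ\wedge\bY=2/\pi$, Lemma~\ref{lem:bessel}(d) gives, for $\nu_l<8\Omega$,
\[
|t_l|\leq L^C\omega_l(2a)\,\frac{\sin\angle(\bw_l,\bJ)}{\sin\angle(\bw_l,\bY)},\qquad\sin\angle(\bJ,\bY)\geq L^{-C}.
\]
Thus $|t_l|\leq\epsilon L^C\omega_l(2a)$ for $l\leq L$, and $|t_l|\leq\epsilon^{-1}L^C\omega_l(2a)$ for the other $l$ with $\nu_l<8\Omega$. For $l>L\geq8a$, Lemma~\ref{lem:bessel}(b) gives $\omega_l(2a)\leq e^{-l/2}\omega_l(4a)$. So \eqref{eq:core1} holds whenever $\nu_l<8\Omega$.

We now have $-\frac34\leq W\leq\frac12$ throughout the shell, and \eqref{eq:qW} gives $1\leq q\leq K$.

If $\nu=\nu_l\geq8\Omega$, then \eqref{eq:core1} holds for \emph{every} $q$ with $1\leq q\leq K$ in the shell. Indeed, $r^2q\leq32\Omega^2\leq\nu^2/2$. So $g=\dot w_l/w_l$ satisfies $\dot g\geq\nu^2/2-g^2$ and $g(a)\geq0$, whence $g(2a)\geq\nu/2$. By Lemma~\ref{lem:bessel}(a),
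\[
|t_l|\leq\frac{(\nu+g)J}{g|Y|}\bigg|_{r=2a}\leq3\omega_l(2a)\leq3e^{-l/2}\omega_l(4a).
\]

\emph{Step 5: smooth and two-valued media.} By the last paragraph, on the set $\{1\leq q\leq K\}$ the requirements \eqref{eq:core1} and \eqref{eq:core2} reduce to finitely many strict inequalities. Solutions of \eqref{eq:radial} depend continuously on $q$ in the weak-$*$ topology of this set. Both classes of functions named in the proposition are weak-$*$ dense in it.
\end{proof}

\subsection{The sound-hard and the lossy lining}

\begin{proof}[Proof of Theorem~\ref{thm:near}]
Take the step function of Proposition~\ref{prop:core}, with $M=M(N)$ large. For the SH device, \eqref{eq:vis}, \eqref{eq:core1} and Lemma~\ref{lem:bessel}(b) give
\[
\cV\leq a^Ce^{-L/6}\leq\tfrac12e^{-a}.
\]

Let $u_0$ be the total field of the SH device. Its radial parts are $w_l=(J_{\nu_l}-t_lY_{\nu_l})/(1-it_l)$ for $r\geq2a$. By \eqref{eq:core1} and Lemma~\ref{lem:bessel}(d),
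\[
|\bw_l(4a)|\leq(a+\ell)^C\omega_l(4a)^{1/2}.
\]
Continue $w_l$ to the layer $U=\{a/2<r<a\}$ by solving \eqref{eq:radial} with $q=1$ there. For $l\leq L$, use \eqref{eq:gron} with $B=2L$ outside the shell and \eqref{eq:core2} across it. This gives
\[
|\bw_l|\leq L^C16^Le^{-5L}\leq e^{-L}\quad\text{in }U.
\]
For $l>L$, use \eqref{eq:gron} with $B=8Hl$, together with $\omega_l(4a)\leq C(8/M)^{3l/4}$. If $M$ is large compared with $H$, this gives $|\bw_l|\leq e^{-l}$ in $U$. So $u_0$ extends to $U$ as a solution of $\Delta u_0+u_0=0$, with matching Cauchy data at $r=a$ and $\|u_0\|_{H^1(U)}\leq e^{-L/2}$.

Let $\vartheta$ be a smooth radial cutoff that vanishes near $\{r\leq a/2\}$ and equals $1$ near $\{r\geq a\}$. The total field of the lossy device is $\vartheta u_0+v$, where $v$ is outgoing and
\[
\nabla\cdot(\sigma\nabla v)+qv=-F,\qquad F=[\Delta,\vartheta]u_0+i\vartheta u_01_U .
\]
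The source $F$ is supported in $\overline U$, and $\|F\|_2\leq Ce^{-L/2}$. Multiply the equation by $\bar v$ and take imaginary parts. With $v_\infty$ the far-field pattern of $v$, we get
\[
\|v_\infty\|_{L^2(\mathbb S^{N-1})}^2+\|v\|_{L^2(U)}^2\leq\|F\|_2\|v\|_{L^2(U)} .
\]
In particular, outgoing solutions of the homogeneous equation vanish in $U$ and have zero far field. By the Fredholm alternative, $v$ exists and $v_\infty$ is unique. The inequality gives $\|v_\infty\|_{L^2}\leq\frac12\|F\|_2\leq\frac12e^{-a}$, whatever the contents are.
\end{proof}

\section{Perfect cloak construction with a rapidly decreasing tail}

We now show that every sufficiently accurate radial near-cloak can be completed to a perfect one.

\begin{prop}\label{prop:tail}
There is $C_1=C_1(N)$ with the following property. Let $R\geq2$ and $0<\epsilon\leq e^{-C_1R}$, and let real numbers $t_l$ satisfy $|t_l|\leq\epsilon\,\omega_l(R)$ for all $l$. Then there is a real radial Schwartz function $p$, with $p=0$ for $r\leq R$ and $|p|\leq\epsilon e^{C_1R}$, such that for every $l$ the solution of
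\begin{equation}\label{eq:tail}
\ddot w+\bigl(r^2(1+p)-\nu_l^2\bigr)w=0,\qquad\bw(R)=\bJ(R)-t_l\bY(R),
\end{equation}
is asymptotic at infinity to a nonzero multiple of $J_{\nu_l}$.
\end{prop}

Put $j_l=\sqrt{\pi r/2}\,J_{\nu_l}$ and $y_l=\sqrt{\pi r/2}\,Y_{\nu_l}$. Writing $\bw=\alpha(\bJ-T_l\bY)$ turns \eqref{eq:tail} into the variable phase equations
\begin{equation}\label{eq:ricc}
T_l'=p\,(j_l-T_ly_l)^2,\quad T_l(R)=t_l,\qquad\alpha'/\alpha=p\,(j_ly_l-T_ly_l^2).
\end{equation}
We want $T_l(\infty)=0$. The linearized problem is $\int p\,j_l^2\,dr=-t_l$. Our solution of it loses half of the decay: data of size $\ell^{-2m}$ produce a function $p$ of size $r^{-m-1}$. However, the slowly decaying part of $p$ oscillates with frequency $2$, and this produces a gain in the nonlinear term. The following norms record both facts. For a sequence $z=(z_l)$, and for a radial function $p$ with $p^\sharp=(\Delta+4)p$, set
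\begin{gather*}
|z|_m=\sup_l\ell^{2m}|z_l|,\\
\|p\|_m=\sup_{r\geq1}\Bigl(r^{m+1}(|p|+|p'|)+r^{m+2}(|p^\sharp|+|(p^\sharp)'|)\Bigr).
\end{gather*}

\subsection{The linearized problem}

\begin{lem}\label{lem:linear}
There is a linear map $\mathcal B$ from real sequences to real radial functions with the following properties. If $m\geq N+5$ and $|z|_m<\infty$, then $p=\mathcal Bz$ is smooth, vanishes for $r\leq R$, and satisfies
\[
\int_0^\infty p\,j_l^2\,dr=z_l\quad\text{for all }l,\qquad\|p\|_m\leq e^{C_mR}|z|_m .
\]
If $|z|_m<\infty$ for all $m$, then $p$ is a Schwartz function.
\end{lem}

\begin{proof}
By \eqref{eq:plane}, for radial $p\in L^1(\R^N)$ and unit vectors $\theta,d$,
\begin{equation}\label{eq:born}
\hat p(\theta-d)=c_N\sum_l\Bigl(\int_0^\infty p\,j_l^2\,dr\Bigr)Z_l(\theta\cdot d).
\end{equation}
Here $\theta\cdot d=1-|\theta-d|^2/2$. Fix a smooth $\zeta$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Define radial Schwartz functions $b_l$ by
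\[
\hat b_l(\xi)=f_l(1-|\xi|^2/2),\qquad f_l(t)=c_NZ_l(t)\,\zeta\bigl(-\ell^2(1+t)\bigr).
\]
By \eqref{eq:born}, $\int b_lj_{l'}^2\,dr$ equals $1$ if $l=l'$ and $0$ otherwise. We claim that for $r\geq1$ and real $n\geq N+5$,
\begin{equation}\label{eq:bl}
|b_l|+|b_l'|\leq C_n\ell^{2n-3}r^{-n},\qquad|b_l^\sharp|+|(b_l^\sharp)'|\leq C_n\ell^{2n-5}r^{-n}.
\end{equation}

Integrating by parts $s$ times in the radial inversion formula gives
\begin{equation}\label{eq:hankel}
b_l(r)=(2\pi)^{-N/2}r^{-\mu-s}\int_0^\infty f_l^{(s)}(1-\rho^2/2)\,\rho^{\mu+s+1}J_{\mu+s}(r\rho)\,d\rho .
\end{equation}
The polynomial $Z_l$ has degree $l$. By the inequalities of Markov and Bernstein (see \cite{BE}),
\[
|Z_l^{(s)}(t)|\leq C_s\ell^{N-2}\min\bigl(\ell^2,\ell(1-t^2)^{-1/2}\bigr)^s\qquad\text{on }[-1,1].
\]
By Chebyshev's growth bound, the estimate $C_s\ell^{N-2+2s}$ extends to $[-1-\ell^{-2},-1]$. For $t=1-\rho^2/2$ we have $1-t^2=\rho^2(4-\rho^2)/4$, and therefore
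\[
\rho^s|f_l^{(s)}(1-\rho^2/2)|\leq C_s\ell^{N-2+2s}\bigl(1+\ell^2|4-\rho^2|\bigr)^{-s/2}.
\]
The left side vanishes for $\rho\geq3$. For $s\geq5$ its integral is at most $C_s\ell^{N-4+2s}$. Passing from $b_l$ to $b_l^\sharp$ replaces $f_l$ by $2(1+t)f_l$, and by Leibniz's rule the integral is then at most $C_s\ell^{N-6+2s}$.

Now use $|J_{\mu+s}(r\rho)|\leq C_s(r\rho)^{-1/2}$ in \eqref{eq:hankel}. A derivative in $r$ only replaces $J_{\mu+s}$ by $-\rho J_{\mu+s+1}$. We obtain \eqref{eq:bl} for $n=s+(N-1)/2$, and for intermediate $n$ by taking geometric means.

Let $g=\sum z_lb_l$, and split the sum at $\ell=\sqrt r$. In the first bound of \eqref{eq:bl}, take $n=m+2$ for $\ell\leq\sqrt r$ and $n=m$ for $\ell>\sqrt r$. In the second, take $n=m+3$ and $n=m+1$ respectively. Together with $|\hat b_l|\leq C\ell^{N-2}$, this gives
\[
\|g\|_m+\|g\|_{L^2(\R^N)}\leq C_m|z|_m .
\]
Moreover, $\hat g$ is supported in $|\xi|\leq3$, and $\int g\,j_l^2\,dr=z_l$.

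It remains to remove the part of $g$ in $r\leq R$. Let $P$ be multiplication by a smooth radial cutoff, equal to $1$ for $r\leq R$ and supported in $r\leq R+1$. Let $Q$ be a smooth radial Fourier multiplier, equal to $1$ for $|\xi|\leq2$ and supported in $|\xi|\leq3$. Both cutoffs take values in $[0,1]$.

We use Kovrijkine's form of the Logvinenko--Sereda theorem \cite{Kov}. If $\hat h$ is supported in $|\xi|\leq3$, and a set $S$ fills at least half of every cube of side $\lambda\geq1$, then $\|h\|_{L^2(S)}\geq e^{-C\lambda}\|h\|_2$. Taking $S=\{r>R+1\}$ gives $\|QP\|=\|PQ\|\leq1-e^{-CR}$ on $L^2(\R^N)$. Put
\[
h=(I-QP)^{-1}g=g+QPh,\qquad\mathcal Bz=(I-P)h=g+(Q-I)Ph .
\]
The function $\mathcal Bz$ vanishes for $r\leq R$. Its Fourier transform equals $\hat g$ for $|\xi|\leq2$, so by \eqref{eq:born} it has the required integrals. Finally, $\|h\|_2\leq e^{CR}\|g\|_2$, the function $h$ is band-limited, and each Schwartz seminorm of $QPh$ is bounded by a power of $R$ times $\|h\|_2$. This proves the estimate. The last assertion follows because a rapidly decreasing band-limited function is a Schwartz function.
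\end{proof}

\subsection{The nonlinear remainder}

Let $m_0=N+6$. Define
\[
\mathcal N_l(p)=T_l(\infty)-t_l-\int_R^\infty p\,j_l^2\,dr .
\]

\begin{lem}\label{lem:nonlinear}
There is $c_0=c_0(N)>0$ such that the following holds. Suppose that $p$ is real and smooth, $p=0$ for $r\leq R$, and $\epsilon+\|p\|_{m_0}\leq c_0$. Then $T_l$ exists on $[R,\infty)$, $|T_l|\leq\omega_l$, and for every $m\geq m_0$,
\[
|\mathcal N(p)|_{m+1/6}\leq C_m\bigl(\epsilon R^{m+1}+\|p\|_m\bigr)^2 .
\]
\end{lem}

\begin{proof}
We omit the index $l$ and put $\gamma=\epsilon R^{m+1}+\|p\|_m$. By \eqref{eq:ricc}, Lemma~\ref{lem:bessel}(c) and the monotonicity of $\omega$,
\[
\frac{|T(r)|}{\omega(r)}\leq\epsilon+C\int_R^r|p|\,s^{1/3}\Bigl(1+\frac{|T|}{\omega}\Bigr)^2ds .
\]
If $c_0$ is small, a continuity argument shows that $T$ is global and
\begin{equation}\label{eq:Tbound}
|T|\leq C(\epsilon+\|p\|_{m_0})\,\omega\leq\omega .
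\end{equation}

Let $S(r)=\int_R^rp\,j^2$. The main point is the estimate
\begin{equation}\label{eq:gain}
\sup_r|S(r)|\leq C_m\|p\|_m\,\ell^{-m-2/3}.
\end{equation}
It is trivial for $\nu<2$. For $\nu\geq2$, the range $r\leq\nu/2$ contributes at most $Ce^{-c\nu}\|p\|_m$. So it suffices to estimate $\int_\rho^\infty p\,j^2$ for $\rho\geq\nu/2$. In doing so we may normalize $\|p\|_m=1$.

Put $\lambda=\nu^2-\frac14$ and $g=j^2$. Since $j''+(1-\lambda/r^2)j=0$, we have
\begin{equation}\label{eq:third}
g'''+4g'=\frac{4\lambda}{r}\Bigl(\frac gr\Bigr)'.
\end{equation}
On $r\geq\nu/2$ we have $|j|+|j''|\leq C\nu^{1/6}$, hence $|j'|\leq C\nu^{1/6}$, and hence $|g|+|g'|+|g''|\leq C\nu^{1/3}$. By the definition of the norm, $p,p',p''$ are $O(r^{-m-1})$, while $p''+4p$ and $p'''+4p'$ are $O(r^{-m-2})$.

Multiply \eqref{eq:third} by $r^2p'$ and integrate over $(\rho,\infty)$. The left side becomes
\[
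\bigl[r^2p'g''-(r^2p')'g'\bigr]_\rho^\infty+\int_\rho^\infty\bigl(r^2(p'''+4p')+4rp''+2p'\bigr)g'=O(\nu^{1/3}\rho^{1-m}).
\]
The right side becomes
\[
4\lambda\bigl[p'g\bigr]_\rho^\infty-4\lambda\int_\rho^\infty\Bigl(p''+\frac{p'}r\Bigr)g
=16\lambda\int_\rho^\infty pg+O(\lambda\nu^{1/3}\rho^{-m-1}).
\]
Since $\lambda\asymp\nu^2$ and $\rho\geq\nu/2$, this proves \eqref{eq:gain}.

Now let $\mathcal E=T-t-S$, so that $\mathcal N_l(p)=\mathcal E(\infty)$. By \eqref{eq:ricc} and \eqref{eq:Tbound},
\[
|\mathcal E'|=|pT(Ty^2-2jy)|\leq Cr^{1/3}|p||T| .
\]
Put $r_*=\max(R,\nu/2)\geq c\ell$. Then $|\mathcal E(r_*)|\leq C\gamma^2e^{-c\nu}$. This is trivial if $r_*=R$, and otherwise follows from \eqref{eq:Tbound} and Lemma~\ref{lem:bessel}(b).

If $c_0$ is small, then $C\int r^{1/3}|p|\leq\frac12$. Also $|t|\leq C_m\epsilon(R/\ell)^{m+1}$. Therefore
\[
\sup_{r\geq r_*}|T|\leq2\bigl(|t|+\sup|S|+|\mathcal E(r_*)|\bigr)\leq C_m\gamma\,\ell^{-m-2/3}.
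\]
In the last step we used that the same argument also gives $|\mathcal E(r_*)|\leq Cc_0\gamma e^{-c\nu}$. Finally, $\int_{r_*}^\infty r^{1/3}|p|\leq C_m\gamma\,\ell^{1/3-m}$. It follows that $|\mathcal E(\infty)|\leq C_m\gamma^2\ell^{-2m-1/3}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
By Lemma~\ref{lem:bessel}(b), the sequence $t=(t_l)$ has $|t|_m<\infty$ for all $m$, and $|t|_{m_0}\leq\varrho:=C\epsilon R^{2m_0}$. Consider the map
\[
z\longmapsto-t-\mathcal N(\mathcal Bz)\qquad\text{on }\ \mathcal Z=\{z:|z|_{m_0}\leq2\varrho\}.
\]
For $z\in\mathcal Z$ we have $\|\mathcal Bz\|_{m_0}\leq\epsilon e^{CR}$. If $C_1$ is large, Lemma~\ref{lem:nonlinear} applies and gives $|\mathcal N(\mathcal Bz)|_{m_0}\leq\epsilon^2e^{CR}\leq\varrho$. So the map sends $\mathcal Z$ into itself.

The set $\mathcal Z$ is convex and compact in the norm $|\cdot|_{m_0-1}$, and on $\mathcal Z$ convergence in this norm is coordinatewise convergence. The map is continuous, by Lemma~\ref{lem:linear} and the continuous dependence of each $T_l(\infty)$ on $p\in L^1(R,\infty)$. By Schauder's theorem it has a fixed point $z$.

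For $p=\mathcal Bz$ we get $T_l(\infty)=t_l+z_l+\mathcal N_l(p)=0$ for every $l$. By \eqref{eq:ricc}, $\alpha$ has a finite nonzero limit. Lemmas~\ref{lem:linear} and \ref{lem:nonlinear} also show that $|z|_m<\infty$ implies $|z|_{m+1/6}<\infty$, with no further smallness required. Thus all these norms are finite, and $p$ is a Schwartz function.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perfect}]
Fix $M=M(N)$ as in the proof of Theorem~\ref{thm:near}, and such that $M\geq6(4C_1+1)$. Let $q_0$ be the smooth medium of Proposition~\ref{prop:core}, extended by $1$ to $r<a$. By \eqref{eq:core1}, Proposition~\ref{prop:tail} applies to its phase shifts with $R=4a$ and $\epsilon=e^{-L/6}$. It gives a Schwartz function $p$, supported in $r\geq4a$, with
\[
|p|\leq e^{-L/6+4C_1a}\leq e^{-a}.
\]
For $q=q_0+p$ every phase shift of \eqref{eq:radial} vanishes. Hence $\cA\equiv0$ by \eqref{eq:vis}.
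\end{proof}

One can also apply Proposition~\ref{prop:tail}, with $R=2$ and no obstacle, to the phase shifts of a small radial bump supported in $1<r<2$. Its hypothesis holds by the argument for \eqref{eq:Tbound}. This gives nonzero real radial Schwartz potentials that are transparent at one energy in every dimension $N\geq2$, which extends the planar examples of \cite{GN}.

\section{Some discussion on optimality and on different cloaking schemes}

We first show that the tail in Theorem~\ref{thm:perfect} cannot be dropped within the radial class, and that the rate for the SH device in Theorem~\ref{thm:near} is sharp up to the constant in the exponent. The proof is a quantitative form of the classical complex angular momentum argument.

\begin{thm}\label{thm:lower}
Let $K\geq1$ and $\theta\geq2$. There is $C=C(N,K,\theta)$ such that the following holds. If $ka\geq1$, and $q$ is real and radial with $|q|\leq K$ and $q=1$ for $r>\theta a$, then the SH device satisfies $\cV\geq e^{-Cka}$.
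\end{thm}

\begin{proof}
In this proof constants may also depend on $K$ and $\theta$. Put $R=\theta a$. For complex $\nu$, let $w_\nu$ solve \eqref{eq:radial} with $w_\nu(a)=1$. It is entire in $\nu$, and
\[
|\bw_\nu(R)|\leq(1+|\nu|)\,\theta^{|\Re\nu|}e^{CR}.
\]
For $|\nu|\leq R$ this follows from \eqref{eq:gron}. For $|\nu|\geq R$ it follows from the Volterra equation with kernel $\nu^{-1}\sinh(\nu\ln(r/s))$. Let
\[
h_\nu(r)=\Gamma(\nu+1)\Bigl(\frac2R\Bigr)^\nu J_\nu(r)
=\Bigl(\frac rR\Bigr)^\nu\sum_{m\geq0}\frac{(-r^2/4)^m}{m!\,(\nu+1)\cdots(\nu+m)} .
\]
The series gives $|\bh_\nu(R)|\leq(1+|\nu|)e^{CR}$ if $\Re\nu\geq0$ or $|\Im\nu|\geq R$. Hence
\[
F(\nu)=\theta^{-\nu}(1+\nu)^{-2}\,\bw_\nu(R)\wedge\bh_\nu(R)
\]
is holomorphic and bounded by $e^{CR}$, both in the right half-plane and in the disc $\mathcal D=\{|\nu-3iR|<2R\}$.

At $\nu=3iR$ the vector $\bw_\nu(R)$ is real, and by \eqref{eq:gron} its length is at least $e^{-CR}$. Also $|\bh_\nu\wedge\overline{\bh_\nu}|=6R$, as one sees by letting $r\to0$. For real $\bw$ we have $|\bw|\,|\bh\wedge\overline\bh|\leq2|\bw\wedge\bh|\,|\bh|$, and so $|F(3iR)|\geq e^{-CR}$. The two-constants theorem in $\mathcal D$ now gives
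\begin{equation}\label{eq:low}
\sup_{\mathcal D'}|F|\geq e^{-CR},\qquad\mathcal D'=\{|\nu-(1+3i)R|\leq R/2\}.
\end{equation}

Let $\Lambda$ be large and $n=\lfloor\Lambda R\rfloor$. By the definition of $\delta_l$,
\[
|\bw_{\nu_l}\wedge\bJ|\leq|\sin\delta_l|\,|\bw_{\nu_l}|\,(|\bJ|+|\bY|)\qquad\text{at }r=R .
\]
For $l\leq n$ the last factor is at most $e^{C_\Lambda R}$, by Lemma~\ref{lem:bessel}(d) at the radius $\max(R,\nu_l)$ and \eqref{eq:gron}. So is $\Gamma(\nu_l+1)(2/R)^{\nu_l}$. Thus $|F(\nu_l)|\leq e^{C_\Lambda R}\cV$.

Let $\Pi(\nu)=\prod_{l=1}^n(\nu-\nu_l)/(\nu+\nu_l)$, and let $\Pi_l$ be the same product with the $l$th factor omitted. Then
\[
|\Pi_l(\nu_l)|\geq(l-1)!\,(n-l)!\,(2n+N)^{-n}\geq e^{-Cn}.
\]
The function $F-\sum_lF(\nu_l)\Pi_l/\Pi_l(\nu_l)$ is bounded in the right half-plane and vanishes at the zeros of $\Pi$. Dividing it by $\Pi$ and using the maximum principle, we obtain
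\[
|F(\nu)|\leq e^{CR}|\Pi(\nu)|+e^{C_\Lambda R}\cV,\qquad\Re\nu\geq0 .
\]
On $\mathcal D'$, each factor of $\Pi$ with $l\geq R$ has modulus at most $1-cR/l$. So $|\Pi|\leq e^{CR}\Lambda^{-cR}$ there. Fix $\Lambda$ so large that the first term on the right is less than half of the lower bound in \eqref{eq:low}. The theorem follows.
\end{proof}

The SH and FSH schemes of \cite{LLS} reach accuracy $\rho^N$ with anisotropic parameters that degenerate as $\rho\to0$. In Theorem~\ref{thm:near} the materials are fixed once and for all, and the large parameter is the size of the device in wavelengths. Thus an object of radius $b$ is cloaked to accuracy $\epsilon$ by a device of radius
\[
C\max\bigl(b,\ k^{-1}\ln(2/\epsilon)\bigr),\qquad 0<\epsilon<1,
\]
whatever the object and the frequency. Theorem~\ref{thm:perfect} removes the remaining error altogether.

These gains have limits. The design depends on $k$ and uses sharp resonances, and we claim nothing about bandwidth or fabrication tolerance; see \cite{CMW} for limitations on broadband passive cloaking. The constant $K$ produced by the proof is large, and we have not tried to optimize it or to test the design numerically. Theorem~\ref{thm:lower} concerns radial media of constant density only. We do not know the least contrast for which Theorem~\ref{thm:perfect} holds.

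\end{document}
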